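# Rotation of free-electron vortex states beyond Landau modes

Claude

*Autonomous unpublished manuscript*

## Abstract

Landau states of an electron circulate with zero, Larmor, or cyclotron frequency, depending on the sign of their orbital angular momentum (OAM). This *three-frequency law* has been generalized to diffracting Laguerre–Gaussian beams, but it has remained a property of special modes. Here we derive the exact mean rotation of an *arbitrary* paraxial state in an *arbitrary* round electron-optical column. Between conjugate planes, the rotation relative to the Larmor frame is quantized, whatever the radial profile. Between other planes, it is given by an explicit operator with sharp bounds. In a uniform magnetic field, the law holds about *every point*. It determines the entire cycle-averaged current of any state and shows that the magnetization is diamagnetic everywhere. We also solve the knife-edge problem underlying the experiments, and bound the difference between the rotations of cut and uncut modes. Finally, for the full Dirac current we obtain a non-paraxial law with only two frequencies, selected by the total angular momentum.

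> *The nature of infinity is this: That every thing has its Own Vortex*
>
> William Blake, "Milton"

## 1. Introduction

### 1.1. Rotating electron waves

A classical electron in a uniform magnetic field has a single frequency of rotation, the cyclotron frequency $\Omega_c$. An image in an electron microscope turns half as fast, with the Larmor frequency $\Omega_L=\Omega_c/2$. Electron vortex states display both frequencies, and can also have no net rotation at all.

This is one of the central results of the review by Bliokh *et al.* [1, Section 2.7]. For a Landau state with vortex charge $\ell$, in a field pointing along $+z$, the mean angular velocity of the probability current $\mathbf j$ is

$$
\langle\Omega\rangle\equiv\int\frac{j_\varphi}{r}\,d^2\mathbf r=\Omega_L\,(1+\operatorname{sgn}\ell),\qquad \operatorname{sgn}0=0. \tag{1.1}
$$

The three values were found by Li and Wang [2], who related them to whether the classical orbit encloses the axis. They were predicted for beams in [3], and observed by cutting vortex beams with a knife edge [4–6]. Guiding-center and current-cancellation interpretations were developed in [7,8]. All of these calculations concern Landau eigenmodes or particular superpositions of them.

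### 1.2. From Landau states to diffracting beams

Beams in microscopes are generally not stationary Landau states. Laguerre–Gaussian (LG) modes with varying width have been constructed in uniform [9,10] and non-uniform [11] fields. Schachinger *et al.* [6] described the crossover between the Larmor, Landau, and Gouy rotations using free-space LG beams.

The most general rotation law known to us is due to Meng *et al.* [12]. For an LG mode in a uniform field, they showed that the mean rotation equals the Larmor angle plus $\operatorname{sgn}\ell$ times a generalized Gouy angle. They left non-uniform fields for future work. Their identification of this angle with the rotation of a *cut* beam was supported by approximate arguments and simulations.

Three restrictions therefore remain. First, real beams are shaped by apertures, displaced, and partially coherent, so they are not single LG modes. Second, the measured pattern belongs to a cut beam, which diffracts differently from the uncut one. Third, the currents of Dirac electrons contain a spin contribution with a complicated radial structure [13], which Eq. (1.1) does not include.

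### 1.3. About this work

We remove these restrictions. Section 2 gives the rotation law for arbitrary states and round fields, Eq. (2.6). Section 3 derives its local form in a uniform field, Eq. (3.2). Section 4 treats the knife edge, Eqs. (4.3) and (4.7). Section 5 gives the relativistic law, Eq. (5.1). Notations are collected in Appendix A.

Some of our tools come from mathematical scattering theory. For free propagation over the *entire* time axis, the integral of $\langle r^{-2}\rangle$ is known from sharp forms of the Kato smoothing estimate [14,15]. Analytic functions of the dilation generator were used as monotone observables by Soffer [16]. Their limits under quadratic phase factors, and the representation of Hankel transforms through them, appear in [17]. The step that drives our derivation is to find the particular function whose rate of change is *exactly* the angular velocity.

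## 2. Rotation of an arbitrary beam in a round column

### 2.1. Wave equation, rays, and mean rotation

In units $\hbar=m_e=1$, a scalar paraxial electron in axially symmetric fields obeys

$$
i\partial_t\psi=\Big[\tfrac12\hat{\mathbf p}^2+\Omega_L(t)\hat L_z+\tfrac12K(t)r^2\Big]\psi . \tag{2.1}
$$

Here $\mathbf r=(x,y)$ and $\Omega_L=|e|B/(2m_ec)$. The focusing strength $K$ is the sum of $\Omega_L^2$ and an electrostatic term. We allow any real, piecewise-continuous $\Omega_L(t)$ and $K(t)$.

For a monoenergetic beam, $t$ labels the planes via $dt=m_e\,dz/p(z)$, where $p(z)$ is the relativistic on-axis momentum, and $\psi$ is normalized to unit flux. Thus, Eq. (2.1) covers Glaser lenses, drift spaces, and acceleration. For constant $K=\Omega_L^2$, it is also the exact transverse Schrödinger equation in a uniform field.

We expand $\psi=(2\pi)^{-1/2}\sum_\ell f_\ell(r,t)e^{i\ell\varphi}$ and use the norm $\|f\|^2=\int|f|^2r\,dr$. The gauge-invariant current is $\mathbf j=\operatorname{Im}(\psi^*\nabla\psi)+\Omega_L r|\psi|^2\bar{\boldsymbol\varphi}$. The mean rotation between the planes $t=0$ and $t=T$ is therefore

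$$
\Delta\varphi\equiv\int_0^T\langle\Omega\rangle\,dt=\Phi_L+\sum_{\ell\ne0}\ell\int_0^T\|f_\ell/r\|^2dt,\qquad \Phi_L=\int_0^T\Omega_L\,dt . \tag{2.2}
$$

This is the quantity calculated in [4,6,12], namely the ensemble-averaged angle swept by the Bohmian trajectories.

The classical optics of the column enters through a single ray, the one that crosses the axis in the final plane:

$$
\ddot u+K(t)u=0,\qquad u(T)=0,\qquad \dot u(T)=-1 . \tag{2.3}
$$

Let $N$ be the number of zeros of $u$ in $0\le t<T$. These zeros mark the planes *conjugate* to the final one. When $u(0)\neq0$, we define

$$
\hat X=\hat D-\frac{\dot u(0)}{u(0)}\,r^2,\qquad \hat D=\tfrac12(\mathbf r\cdot\hat{\mathbf p}+\hat{\mathbf p}\cdot\mathbf r)=-i(r\partial_r+1). \tag{2.4}
$$

The operator $\hat X$ is unitarily equivalent to the dilation generator $\hat D$, and its spectrum is the whole real line.

We also need the function

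$$
\vartheta_\nu(x)=\frac\pi2-\operatorname{Im}\frac{\Gamma'}{\Gamma}\Big(\frac{\nu+1+ix}{2}\Big)=\frac\pi2-\sum_{k=0}^\infty\frac{2x}{(\nu+1+2k)^2+x^2},\qquad \nu\ge0 . \tag{2.5}
$$

The modulus of the series is at most its $\nu=0$ value, $(\pi/2)|\tanh(\pi x/2)|$. Hence $0<\vartheta_\nu<\pi$. Also, $\vartheta_\nu(x)+\vartheta_\nu(-x)=\pi$, and Stirling's formula gives $\vartheta_\nu(+\infty)=0$ and $\vartheta_\nu(-\infty)=\pi$.

### 2.2. The rotation law

*For every initial state and every round column,*

$$
\boxed{\;\Delta\varphi=\Phi_L+\Big\langle\operatorname{sgn}\hat L_z\,\big[N\pi+\vartheta_{|\hat L_z|}(\hat X)\big]\Big\rangle\;} \tag{2.6}
$$

*where the expectation value is taken at $t=0$. If the initial and final planes are conjugate, $u(0)=0$, the $\vartheta$-term is absent:*

$$
\Delta\varphi=\Phi_L+N\pi\,\langle\operatorname{sgn}\hat L_z\rangle . \tag{2.7}
$$

For large $\nu$, $\vartheta_\nu(x)\simeq\operatorname{arccot}(x/\nu)$. This is the angle swept in the Larmor frame by a classical ray with angular momentum $\nu$ and $X=x$, apart from the $N$ half-turns. Equation (2.5) is its exact quantum counterpart, valid down to $|\ell|=1$.

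### 2.3. Derivation

We first take $\psi$ smooth and rapidly decreasing (Schwartz), a class preserved by Eq. (2.1). Fix $\ell\ne0$ and put $\nu=|\ell|$. After removal of the Zeeman phase, the radial function obeys

$$
i\dot f=\big(\hat h_\nu+\tfrac12Kr^2\big)f,\qquad \hat h_\nu=\tfrac12\,r^{-1}(\hat D^2+\nu^2)\,r^{-1}. \tag{2.8}
$$

The second expression is the usual radial kinetic energy, because $r^{-1}\hat D^2r^{-1}=-r^{-2}(r\partial_r)^2$.

*First, we remove the focusing.* Between the zeros of $u$, set $\gamma=\dot u/u$ and $f=e^{i\gamma r^2/2}g$. Since $\dot\gamma+\gamma^2+K=0$, we have $i\dot g=(\hat h_\nu+\gamma\hat D)g$. Consider

$$
F(t)=\langle g|\vartheta_\nu(\hat D)|g\rangle=\langle f|\vartheta_\nu(\hat D-\gamma r^2)|f\rangle . \tag{2.9}
$$

The term $\gamma\hat D$ commutes with $\vartheta_\nu(\hat D)$, so that

$$
\dot F=2\operatorname{Im}\langle g|\vartheta_\nu(\hat D)\hat h_\nu|g\rangle . \tag{2.10}
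$$

*Second, we evaluate this derivative.* The Mellin transform

$$
\mathcal M[g](x)=(2\pi)^{-1/2}\int_0^\infty r^{-ix}g(r)\,dr
$$

is unitary and turns $\hat D$ into multiplication by $x$. It satisfies $\mathcal M[r^{\pm1}g](x)=\mathcal M[g](x\pm i)$.

Both $g$ and $\hat h_\nu g$ behave as $r^\nu$ times a smooth function of $r^2$. Their transforms are therefore analytic for $\operatorname{Im}x>-\nu-1$ and decrease rapidly along horizontal lines. The function $\vartheta_\nu$ is analytic for $|\operatorname{Im}x|<\nu+1$ and is bounded for $|\operatorname{Im}x|\le1$.

We can thus shift the integration in Eq. (2.10) from real $x$ to $x=y+i$. On this line, the continuation of $\mathcal M[g]^*$ equals $\mathcal M[g/r](y)^*$. By Eq. (2.8), $\mathcal M[\hat h_\nu g]$ equals $\tfrac12(y^2+\nu^2)\mathcal M[g/r](y)$. Hence

$$
\dot F=\int_{-\infty}^\infty(y^2+\nu^2)\,\operatorname{Im}\vartheta_\nu(y+i)\,\big|\mathcal M[g/r](y)\big|^2dy . \tag{2.11}
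$$

The recurrence $(\Gamma'/\Gamma)(s+1)=(\Gamma'/\Gamma)(s)+1/s$ gives

$$
\vartheta_\nu(y+i)=\frac\pi2-\operatorname{Im}\frac{\Gamma'}{\Gamma}\Big(\frac{\nu+iy}{2}\Big)-\frac{i}{\nu-iy},\qquad \operatorname{Im}\vartheta_\nu(y+i)=-\frac{\nu}{\nu^2+y^2}.
$$

The factor $y^2+\nu^2$ cancels, and we arrive at the key identity

$$
\dot F=-\nu\,\|f/r\|^2 . \tag{2.12}
$$

*Third, we pass through the conjugate planes.* Just before a zero of $u$ one has $\gamma\to-\infty$, and just after it $\gamma\to+\infty$.

As $\gamma\to\pm\infty$, the operators $(\hat D-\gamma r^2)/|\gamma|$ converge to $\mp r^2$ on their common core $C_c^\infty(0,\infty)$, and hence in the strong resolvent sense. The operator $r^2$ is positive and has no zero eigenvalue. Therefore, the spectral distribution of $\hat D-\gamma r^2$ in any fixed state escapes to $\mp\infty$ (cf. [17, Appendix B]). Since $f(t)$ is continuous in norm, it follows that

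$$
F\to0\ \text{ just before a zero of }u,\qquad F\to\pi\|f\|^2\ \text{ just after it}. \tag{2.13}
$$

We now integrate Eq. (2.12). Each interval between successive zeros contributes $\pi\|f\|^2$, and there are $N$ such intervals. If $u(0)\ne0$, the initial incomplete interval adds $F(0)$. Thus,

$$
\nu\int_0^T\|f/r\|^2dt=N\pi\|f\|^2+\langle f|\vartheta_\nu(\hat X)|f\rangle_{t=0}, \tag{2.14}
$$

with the last term omitted when $u(0)=0$.

The right-hand side is at most $(N+1)\pi\|f\|^2$. The sum in Eq. (2.2) therefore converges absolutely, and Eqs. (2.6) and (2.7) follow. The same bound extends Eq. (2.14) by continuity to all normalizable states, including sharply apertured ones. Linearity extends it to density matrices. This completes the derivation.

### 2.4. Quantization, sharp bounds, and stability

*Quantization.* By Eq. (2.7), a beam of charge $\ell$ gains exactly $\pi\operatorname{sgn}\ell$ relative to the Larmor frame in each imaging stage. Its radial profile, its coherence, and the shape of the fields do not matter. For a superposition of charges, the relevant quantity is $\langle\operatorname{sgn}\hat L_z\rangle$, not the mean OAM.

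*Sharp bounds.* Between non-conjugate planes, every beam of charge $\ell\neq0$ satisfies

$$
N\pi<(\Delta\varphi-\Phi_L)\operatorname{sgn}\ell<(N+1)\pi . \tag{2.15}
$$

Every value in this interval occurs for some profile, because the spectrum of $\vartheta_\nu(\hat X)$ is $[0,\pi]$. Hence no profile-independent formula exists between such planes.

For real profiles, one more case is universal. If $f(r,0)$ is real and $\dot u(0)=0$, then $\hat X=\hat D$ and $|\mathcal M[f]|^2$ is even. The $\vartheta$-term then equals exactly $\pi/2$. This describes propagation from a flat wavefront to a diffraction plane.

*Uniform field.* For constant $K=\Omega_L^2$ and $\Omega_L>0$, we have $N=\lfloor\Omega_LT/\pi\rfloor$ and $\hat X=\hat D+\Omega_L\cot(\Omega_LT)\,r^2$. Then every state obeys

$$
\big|\Delta\varphi-\Omega_LT\,\big(1+\langle\operatorname{sgn}\hat L_z\rangle\big)\big|<\pi , \tag{2.16}
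$$

and the left-hand side vanishes at every multiple of the cyclotron period $T_c=\pi/\Omega_L$. For stationary states this reproduces Eq. (1.1). It also shows that the reversals of rotation found for $\ell<0$ in [12] accumulate less than half a turn and cancel in each period, for any profile. The time average is essential, since the instantaneous $|\langle\Omega\rangle|$ grows without bound as a vortex is made narrower.

*Aberrations.* Add to Eq. (2.1) a real, axially symmetric potential $V(r,t)$, smooth in the plane and bounded with all its derivatives. The only change in the derivation is an extra term $i\langle g|[V,\vartheta_\nu(\hat D)]|g\rangle$ in Eq. (2.12). Subtracting from each operator the midpoint of its range bounds this term by $(\pi/2)(\sup V-\inf V)\|f\|^2$. Thus, Eqs. (2.6) and (2.7) hold with an error of at most

$$
\frac\pi2\int_0^T\big(\sup_rV-\inf_rV\big)\,dt , \tag{2.17}
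$$

uniformly in the state.

## 3. Uniform magnetic field. Local three-frequency law

### 3.1. The winding function

A uniform field singles out no particular axis, so the rotation law can be applied about any point $\mathbf R$. Let $B>0$, and let $\hat{\boldsymbol\pi}$ be the kinetic momentum. Magnetic translations commute with $\hat{\boldsymbol\pi}$ and with the Hamiltonian. They map $\hat L_z$ to

$$
\hat L_{\mathbf R}=\big[(\mathbf r-\mathbf R)\times\hat{\boldsymbol\pi}\big]_z-\Omega_L|\mathbf r-\mathbf R|^2 .
$$

This operator is gauge-invariant and conserved, and it has integer eigenvalues. Let $P_\ell(\mathbf R)$ be the probability of the eigenvalue $\ell$. We define the *winding function*

$$
W(\mathbf R)=\tfrac12P_0(\mathbf R)+\sum_{\ell>0}P_\ell(\mathbf R). \tag{3.1}
$$

*For every smooth, rapidly decreasing state, and for mixtures of such states, the current averaged over one cyclotron period is*

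$$
\boxed{\;\mathbf j_{\rm av}=\frac1{T_c}\,\nabla W\times\bar{\mathbf z},\qquad 0\le W\le1\;} \tag{3.2}
$$

To derive this, note that the Landau spectrum is equidistant, so the density has period $T_c$. By the continuity equation, $\int_0^{T_c}\mathbf j\,dt$ is divergence-free. It is also rapidly decreasing, and hence equals $\nabla\chi\times\bar{\mathbf z}$ for a function $\chi$ vanishing at infinity.

In polar coordinates centered at $\mathbf R$, the azimuthal component of this field is $-\partial_r\chi$. The mean angle swept about $\mathbf R$ in one period is therefore

$$
\Delta\varphi_{\mathbf R}=-\int_0^{2\pi}\!d\varphi\int_0^\infty\!\partial_r\chi\,dr=2\pi\chi(\mathbf R). \tag{3.3}
$$

On the other hand, Eq. (2.7) with $N=1$ and $\Phi_L=\pi$ gives

$$
\Delta\varphi_{\mathbf R}=\pi\big(1+\langle\operatorname{sgn}\hat L_{\mathbf R}\rangle\big)=2\pi W(\mathbf R).
$$

Hence $\chi=W$, which proves Eq. (3.2).

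Thus, $W(\mathbf R)$ is the mean number of turns made about $\mathbf R$ per period. It is the expectation value of an operator with eigenvalues $0$, $1/2$, and $1$. Equation (1.1) gives its value at one point, for states that are eigenstates of this operator.

The net probability crossing *any* curve in one period is the difference of $W$ at its ends, so it never exceeds unity in modulus. The flux through a half-line from $\mathbf R$ to infinity always has the classical sense of rotation. Interference can reverse the current locally, but it cannot reverse this flux.

### 3.2. Magnetization and kinetic angular momentum

Equation (3.2) says that the averaged electric current is a magnetization current. The magnetic moment per unit area, $M(\mathbf R)$, obeys the pointwise bounds

$$
M(\mathbf R)=-\frac{|e|}{c\,T_c}\,W(\mathbf R),\qquad -\frac{|e|}{c\,T_c}\le M(\mathbf R)\le0 . \tag{3.4}
$$

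Both bounds are attained on the axes of Landau states with $\ell\ne0$. In this sense, a scalar electron is diamagnetic at every point and in every state.

The same function gives the kinetic OAM. Write the Landau states as $|N_L,n_g\rangle$, where $N_L$ is the level, $n_g\ge0$ is the guiding-center number, and $\ell=N_L-n_g$. Magnetic translations act as displacement operators on the guiding-center oscillator. The displaced copies of any one oscillator state resolve the identity with the measure $d^2\mathbf R/A_B$ [18], where $A_B=2\pi\hbar c/(|e|B)$.

In a given level, $\ell=0$ occurs once, and positive $\ell$ occurs $N_L$ times. Therefore,

$$
\int P_0\,d^2\mathbf R=A_B,\qquad \int W\,d^2\mathbf R=A_B\Big(\langle N_L\rangle+\frac12\Big). \tag{3.5}
$$

In our units $A_B=T_c$. Integrating $\mathbf r\times\mathbf j_{\rm av}$ by parts then gives the averaged kinetic OAM $\hbar(2\langle N_L\rangle+1)$, in agreement with [1,3]. Its minimal value $\hbar$ comes entirely from the Larmor term $P_0/2$.

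This term has a simple meaning. Only the $\ell=0$ Landau states are nonzero on their axis, and each has density $1/A_B$ there. Time averaging removes the interference between different levels, so that

$$
\rho_{\rm av}(\mathbf R)=P_0(\mathbf R)/A_B . \tag{3.6}
$$

In the lowest level $W=P_0/2$, and Eq. (3.2) reduces to the known relation between current and density [19]. A gradient relation for higher levels, valid for slowly varying equilibrium distributions, was obtained in [20]. Equation (3.2) needs neither slow variation nor restriction to one level.

## 4. Rotation of beams cut by a knife edge

### 4.1. Arbitrary radial profile

We now turn to the measured intensity pattern. Let a knife edge at $t=0$ cut a beam of charge $\ell\ge1$:

$$
\psi(\mathbf r,0)=\pi^{-1/2}f(r)\,e^{i\ell\varphi}\,\Theta(\cos\varphi),\qquad\|f\|=1 . \tag{4.1}
$$

Negative charges follow by mirror reflection, with $\Omega_L\to-\Omega_L$. We define the orientation of the pattern, $\Delta\varphi_{\rm cut}$, as the continuous argument of its first angular harmonic,

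$$
Z(T)=\int e^{i\varphi}|\psi(\mathbf r,T)|^2d^2\mathbf r . \tag{4.2}
$$

*For any profile, any round column, and non-conjugate planes,*

$$
Z=\frac{e^{i(\Phi_L+N\pi)}}{\pi}\,\big\langle f\big|e^{i\beta_{\ell-1}(\hat X)}+e^{i\beta_\ell(\hat X)}\big|f\big\rangle,\qquad \beta_m(x)=\int_m^{m+1}\vartheta_\nu(x)\,d\nu . \tag{4.3}
$$

Thus, the rotation operator of Section 2 also governs the cut beam, but it is averaged over neighboring charges and appears in the exponent.

To derive Eq. (4.3), we use the Heisenberg picture. In the Larmor frame, $u\hat{\mathbf p}-\dot u\,\mathbf r$ is conserved by Eq. (2.3), and it equals $\mathbf r$ at $t=T$. The final position operator is therefore $u(0)[\hat{\mathbf p}-\gamma(0)\mathbf r]$, rotated through $\Phi_L$. Moreover, $\operatorname{sgn}u(0)=(-1)^N$. If $\hat U$ is the evolution operator and $\hat\phi_p$ is the azimuth of the momentum, then

$$
\hat U^\dagger e^{i\varphi}\hat U=e^{i(\Phi_L+N\pi)}\,\hat C\,e^{i\hat\phi_p}\hat C^\dagger,\qquad \hat C=e^{i\gamma(0)r^2/2}. \tag{4.4}
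$$

On a harmonic $m\ge0$, the Fourier transform acts as $(-i)^m\mathcal H_m$, where $\mathcal H_m$ is the Hankel transform. Hence $e^{i\hat\phi_p}$ raises $m$ by one and applies $i\mathcal H_{m+1}\mathcal H_m$ to the radial function. The Mellin transform of the Bessel function gives [17,21]

$$
\mathcal M[\mathcal H_\nu f](x)=\mu_\nu(x)\,\mathcal M[f](-x),\qquad \mu_\nu(x)=2^{-ix}\,\frac{\Gamma\big(\frac{\nu+1-ix}2\big)}{\Gamma\big(\frac{\nu+1+ix}2\big)} .
$$

Here $\mu_\nu(-x)=1/\mu_\nu(x)$ and $\partial_\nu\ln\mu_\nu=i(\vartheta_\nu-\pi/2)$. Consequently, $i\mathcal H_{m+1}\mathcal H_m=e^{i\beta_m(\hat D)}$. Conjugation by $\hat C$ replaces $\hat D$ with $\hat X$.

Finally, the state (4.1) has angular amplitudes $c_\ell=1/\sqrt2$ and $c_{\ell\pm1}=\sqrt2/\pi$, while $c_{\ell+2k}=0$ for $k\neq0$. The product $c_{m+1}c_m$ is therefore nonzero only for $m=\ell-1$ and $m=\ell$, where it equals $1/\pi$. This proves Eq. (4.3).

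Since $0<\beta_m<\pi$, the matrix element in Eq. (4.3) has a strictly positive imaginary part. At conjugate planes, the pattern is a rotated and magnified image of the initial one. Thus, $Z$ never vanishes, and $\Delta\varphi_{\rm cut}$ obeys the same quantization (2.7) and the same bounds (2.15) as the uncut beam.

### 4.2. Laguerre–Gaussian and Landau modes

Consider a single-ring LG mode,

$$
f\propto r^\ell\exp\Big(-\frac{r^2}{2s^2}+\frac{i\dot s\,r^2}{2s}\Big),\qquad \ddot s+Ks=s^{-3}.
$$

Its Gouy angle is $\zeta=\int_0^Tdt/s^2$. Because $\langle r^{-2}\rangle=1/(\ell s^2)$, the uncut mode rotates through $\Delta\varphi=\Phi_L+\zeta$. In a uniform field this is the result of [12]. Landau states correspond to constant $s$ and $\zeta=\Omega_LT$.

In the Larmor frame, the standard substitution $\psi=s^{-1}e^{i\dot sr^2/2s}\,\eta(\mathbf r/s,\zeta)$ [11,22] turns Eq. (2.1) into the equation of a unit oscillator with time $\zeta$. It leaves $Z$ unchanged. The oscillator levels are $2n+|m|+1$.

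Let $Q_n^\pm$ be the squared overlap of the initial radial function with the $n$th radial eigenfunction of charge $\ell\pm1$. The Laguerre integral $\int_0^\infty y^{a-1}e^{-y}L_n^m(y)\,dy=\Gamma(a)(m-a+1)_n/n!$ gives

$$
Q_n^\pm=\frac{\Gamma(\ell+1\pm\frac12)^2\,[(\pm\frac12)_n]^2}{\ell!\;n!\;(n+\ell\pm1)!}, \tag{4.5}
$$

where $(a)_n$ is the rising factorial. The same two pairs of harmonics contribute as before. We obtain $Z=\pi^{-1}e^{i(\Phi_L+\zeta)}S$, with

$$
\begin{aligned}
S&=\sum_{n\ge0}\big(Q_n^+e^{2in\zeta}+Q_n^-e^{-2in\zeta}\big)\\
&=Q_0^+\,{}_2F_1\big(\tfrac12,\tfrac12;\ell+2;e^{2i\zeta}\big)+Q_0^-\,{}_2F_1\big(-\tfrac12,-\tfrac12;\ell;e^{-2i\zeta}\big).
\end{aligned} \tag{4.6}
$$

*The difference $\delta=\Delta\varphi_{\rm cut}-\Delta\varphi=\arg S$ vanishes only when $\zeta$ is a multiple of $\pi/2$. At all distances it obeys*

$$
|\tan\delta|\le\frac{3(2\ell+1)\,Q_0^-}{16\,\ell(\ell+1)(\ell+2)\,(Q_0^++Q_0^--1)} . \tag{4.7}
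$$

To see this, note that Gauss's summation formula gives $\sum_nQ_n^\pm=1$ and $\sum_nnQ_n^\pm=1/(4\ell)$. In particular, $Q_0^\pm\ge3/4$, and

$$
\operatorname{Re}S\ge2(Q_0^++Q_0^--1)>0 .
$$

Put $d_n=Q_n^+-Q_n^-$, so that $\sum d_n=\sum nd_n=0$. For $n\ge2$,

$$
\frac{Q_n^+}{Q_n^-}=\frac{(\ell+\frac12)^2(2n-1)^2}{(n+\ell)(n+\ell+1)}>1,
$$

because $(\ell+\frac12)(2n-1)>n+\ell+\frac12$. Hence $d_n>0$ for $n\ge2$, and $d_1<0$. We can write

$$
\operatorname{Im}S=\sum_{n\ge1}d_n\sin2n\zeta=\sum_{n\ge2}d_n\,(\sin2n\zeta-n\sin2\zeta). \tag{4.8}
$$

The second form has the sign of $-\sin2\zeta$, which proves the statement about the zeros. The first form gives $|\operatorname{Im}S|\le-2d_1-d_0$. By Eq. (4.5),

$$
d_0=\frac{Q_0^-}{4\ell(\ell+1)},\qquad d_1=-\frac{(8\ell+7)\,Q_0^-}{16\,\ell(\ell+1)(\ell+2)} .
$$

Dividing by the lower bound for $\operatorname{Re}S$ yields Eq. (4.7).

For $\ell=1$, the bound equals $3\pi/(68\pi-128)$, so that $|\delta|<6.3^\circ$. For $\ell=3$, it gives $|\delta|<1.4^\circ$. For large $\ell$, it decreases as $3/(8\ell^2)$. Furthermore, $\sum nd_n=0$ implies that $d\delta/d\zeta$ vanishes at the edge.

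Thus, for these modes the knife edge measures the Bohmian angular velocity exactly at the start, and the accumulated error stays bounded in any round column. This justifies the interpretation used in [4,6,12] and gives the correction to it. The numbers refer to the orientation (4.2); other ways of assigning an angle to the pattern will have different corrections.

## 5. Relativistic electrons. Two-frequency law

We now drop the paraxial approximation and include spin. In this section $\hbar=c=1$, and the field is uniform with $B>0$. The Dirac Hamiltonian is $\hat H=\boldsymbol\alpha\cdot\hat{\boldsymbol\pi}+\beta m_e$, and the current is $\mathbf j=\Psi^\dagger\boldsymbol\alpha\Psi$. The total angular momentum about $\mathbf R$ is $\hat J_{\mathbf R}=\hat L_{\mathbf R}+\Sigma_z/2$. It commutes with $\hat H$ and has half-integer eigenvalues.

Relativistic Landau levels are not equidistant, and wavepackets dephase [23]. We therefore average over a long time instead of one period.

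*For every normalized Dirac state, the transverse current, integrated over $z$ and averaged over a long time, is*

$$
\boxed{\;\mathbf j_{\rm av}=\frac1{2\pi}\nabla\Omega_D\times\bar{\mathbf z},\qquad \Omega_D(\mathbf R)=\Big\langle\frac{|e|B}{\hat H}\,\Theta(\hat J_{\mathbf R})\Big\rangle\;} \tag{5.1}
$$

*For non-smooth states, the equality is understood in the sense of distributions.*

Consider first a smooth, rapidly decreasing eigenfunction with fixed $p_z$ and energy $E$. It may be any superposition within the level. We take the real part of $\Psi^\dagger\boldsymbol\alpha\hat H\Psi$. Using $\alpha_i\alpha_j=\delta_{ij}+i\epsilon_{ijk}\Sigma_k$ and the anti-Hermiticity of $\alpha_i\beta$, we obtain the Gordon-type identity

$$
E\,\mathbf j_\perp=\operatorname{Re}\big(\Psi^\dagger\hat{\boldsymbol\pi}_\perp\Psi\big)+\tfrac12\nabla\big(\Psi^\dagger\Sigma_z\Psi\big)\times\bar{\mathbf z}. \tag{5.2}
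$$

Since $\hat H^2=\hat{\boldsymbol\pi}^2+m_e^2+|e|B\Sigma_z$, each of the four components of $\Psi$ is a stationary *scalar* Landau state. Equations (3.2) and (3.6) therefore apply to each component. Let $P_\ell^\pm(\mathbf R)$ be the joint probabilities of $L_{\mathbf R}=\ell$ and $\Sigma_z=\pm1$. Then

$$
E\,\mathbf j_\perp=\frac{|e|B}{2\pi}\,\nabla\Big[\sum_{\ell>0}(P_\ell^++P_\ell^-)+\frac{P_0^++P_0^-}{2}+\frac{P_0^+-P_0^-}{2}\Big]\times\bar{\mathbf z}. \tag{5.3}
$$

The last term is the spin current. It completes the Larmor half-turn to a full turn for spin up and cancels it for spin down. The bracket is thus exactly the probability of $J_{\mathbf R}>0$, which proves Eq. (5.1) for these eigenfunctions.

For a general state, integrate the current against a smooth, compactly supported transverse field $\mathbf a(x,y)$. This gives the expectation value of the bounded operator $\boldsymbol\alpha\cdot\mathbf a$, which commutes with $\hat p_z$. At fixed $p_z$ the spectrum is pure point, so time averaging removes all terms between different energies.

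Smooth, rapidly decreasing eigenfunctions are dense in each level. The operator in Eq. (5.1) is bounded and commutes with $\hat H$ and $\hat p_z$. Summation over the levels and dominated convergence in $p_z$ complete the derivation.

As in Eq. (3.3), $\Omega_D(\mathbf R)$ is the mean angular velocity about $\mathbf R$. For a state with definite energy and definite $J_z$, we find

$$
\langle\Omega\rangle=\begin{cases}|e|B/E,&J_z>0,\\[2pt] 0,&J_z<0.\end{cases} \tag{5.4}
$$

Only *two* frequencies remain, and the rings of counter-rotating current found in [13] always sum to one of them. The Larmor value in Eq. (1.1) is the average over the two spin states $J_z=\pm1/2$ of an unpolarized $\ell=0$ beam.

For positive-energy states $\Omega_D\ge0$, so the averaged magnetization is everywhere diamagnetic even with spin included. The spin term in Eq. (5.2) is divergence-free and does not transport the density. Equation (5.4) therefore describes the electric current and its magnetic field, rather than a new rotation of the image.

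## 6. Concluding remarks

### 6.1. Summary of this work

First, we have extended the rotation law of [1,12] from Landau and LG modes to all paraxial states in all round columns. The rotation is quantized between conjugate planes, sharply bounded between other planes, and stable under bounded round aberrations.

Second, we have shown that in a uniform field this law fixes the entire cycle-averaged current. The three frequencies, the minimal kinetic OAM, and the pointwise diamagnetism all follow from one winding function.

Third, we have obtained the exact rotation of a half-cut beam and an explicit error bound for its usual interpretation.

Finally, we have derived the non-paraxial law for arbitrary Dirac states in a uniform field.

### 6.2. Future prospects

Our results are analytical, and we have not compared them with experimental images. The correction (4.6) contains no adjustable parameters beyond the Gouy angle and is small but nonzero for $|\ell|=1$, so it offers a direct test.

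The derivation relies on round optics and on non-interacting electrons. It does not cover stigmators, space charge, or Dirac electrons in non-uniform fields. Whether the sharp bounds survive in these settings remains open.

## Appendix A. Conventions and notations

| Notation | Description |
|---|---|
| $\bar{\mathbf z}$, $\bar{\boldsymbol\varphi}$ | unit vectors |
| $\Theta$ | Heaviside step function |
| $\Omega_L$, $\Phi_L$, $T_c$ | Larmor frequency, Larmor angle, cyclotron period |
| $u$, $N$ | reference ray and number of planes conjugate to the final one |
| $\hat D$, $\hat X$ | dilation generator and its form (2.4) |
| $\vartheta_\nu$, $\beta_m$ | angle functions (2.5) and (4.3) |
| $\mathcal M$, $\mathcal H_\nu$ | Mellin and Hankel transforms |
| $W$, $A_B$ | winding function and area per flux quantum |
| $\zeta$ | Gouy angle of an LG mode |
| $\boldsymbol\alpha$, $\beta$, $\boldsymbol\Sigma$ | Dirac matrices in the standard representation |

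Gaussian units are used, with $e=-|e|$. Positive $\Omega_L$ means counterclockwise rotation about $+z$.
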